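# A short proof of Bessi's theorem on the viscous Vlasov equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Using a time-step approximation, Bessi proved that the viscous Hopf-Lax operators on the space of probability measures form a semigroup, that the infimum defining them is attained, and that a minimal drift comes from a Hamilton-Jacobi equation. We give a short direct proof. We write the kinetic energy as a supremum over test functions, and we obtain the final condition of the Hamilton-Jacobi equation from the minimax theorem. The final cost need only be Lipschitz: the hypothesis that it be differentiable is dropped.

## Introduction

In the Vlasov model, a continuum of particles moves on the torus $\mathbb T^p=\mathbb R^p/\mathbb Z^p$ under a time-periodic potential $V$ and a pair interaction $W$. As in [2], we assume that

1) $V\in C^4(\mathbb T\times\mathbb T^p)$;

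2) $W\in C^4(\mathbb T^p)$ and $W$ is even.

Let $\mathcal M_1$ be the space of Borel probability measures on $\mathbb T^p$, with the 1-Wasserstein distance $d_1$. For a curve of measures $\rho$ we set
$$P^\rho(t,x)=V(t,x)+\int_{\mathbb T^p}W(x-y)\,d\rho_t(y),$$
$$L^\rho(t,x,v)=\tfrac12|v|^2-P^\rho(t,x),\qquad H^\rho(t,x,q)=\tfrac12|q|^2+P^\rho(t,x).$$
In the viscous model, a drift $Y$ moves the particles according to the Fokker-Planck equation
$$\partial_t\rho_t-\Delta\rho_t+\operatorname{div}(\rho_tY)=0\quad\text{on }[-m,0],\qquad \rho_{-m}=\mu. \tag{FP}$$
Given a final cost $U\colon\mathcal M_1\to\mathbb R$, the action of a drift $Y$ and a weak solution $\rho$ of (FP) is
$$A(Y,\rho)=\int_{-m}^0dt\int_{\mathbb T^p}L^{\frac12\rho}(t,x,Y(t,x))\,d\rho_t(x)+U(\rho_0).$$
We call $Y$ *admissible* if it is bounded on $[-m,0)\times\mathbb T^p$ and Lipschitz on $[-m,-\epsilon]\times\mathbb T^p$ for every $\epsilon\in(0,m)$.

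**Theorem 1.** *Let $U\colon\mathcal M_1\to\mathbb R$ be $\ell$-Lipschitz for $d_1$. Then the following hold.*

*1) For all $\mu\in\mathcal M_1$ and all integers $m\ge1$, the infimum*
$$(\Lambda^mU)(\mu):=\inf\{A(Y,\rho)\ :\ Y\text{ admissible},\ \rho\text{ solves (FP)}\} \tag{1}$$
*is a minimum. The infimum has the same value over the fields which are Lipschitz on all of $[-m,0]\times\mathbb T^p$, and over the bounded Borel fields.*

*2) $\Lambda^{m+n}U=\Lambda^m(\Lambda^nU)$ for all integers $m,n\ge1$.*

*3) There is a minimal pair $(Y,\rho)$ with $Y=-\nabla u$, where $u$ is a classical solution of*
$$\partial_tu+\Delta u-H^\rho(t,x,-\nabla u)=0\quad\text{for }t\in[-m,0),\qquad u(0,\cdot)=f, \tag{HJ}$$
*for some $\ell$-Lipschitz function $f$.*

This is theorem 1 of [2], where the constant $c$ in $Y=c-\nabla u$ is normalized to $0$. There, $U$ is also required to be differentiable on densities, and $f$ is only asserted to be in $L^\infty$.

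One point of that statement needs care. The fields of [2] are called Lipschitz, but the estimates proved there (proposition 5.2 and lemma 5.3) are local in $[-m,0)$, as in our definition of admissibility. The statement has to be read in this way. We show in section 4 that, even under the hypotheses of [2], there may be no minimal field which is Lipschitz up to $t=0$. By point 1), the two readings give the same value to $\Lambda^mU$.

The proof in [2] adapts the time-step scheme of Gomes and Valdinoci [10], and recovers part of a result of Feng and Nguyen [9]. The case of a smooth linear $U$ is treated in [1], where attainment for a general Lipschitz $U$ is left open. That minimizers solve a system like (FP)-(HJ) is a principle of Lasry and Lions [11]. The shortest proof of this principle we know is that of Briani and Cardaliaguet ([4], proposition 3.1). They relax the problem to measure-valued momenta, use compactness and lower semicontinuity in that class, linearize, and conclude by Fenchel-Rockafellar duality and Schauder theory. They need $U$ to have a derivative which is $C^2$ in $x$, so their result does not contain theorem 1. Costs which are not differentiable are handled in [6] by mollification, without a forward-backward system for the original problem.

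Our proof rests on two remarks.

- If the kinetic energy of a curve is defined as a supremum over test functions, it is automatically convex and lower semicontinuous. Moreover, the Fokker-Planck equation with drift $-\nabla u$ says exactly that the supremum is attained at $u$. Thus we never take a limit of vector fields.
- A Lipschitz function lies below a convex cone with vertex at any point of its graph. Applied to this cone, the minimax theorem gives a Lipschitz function $f$ which does the work of the derivative of $U$. Thus we need no regularity of $U$ beyond the Lipschitz bound, and none of the minimal curve.

The separate tools are known. Up to normalization, the supremum is the functional of Dawson and Gärtner [7]. Linearization along segments of measures is used in [4] and [12]. Obtaining multipliers by minimax is classical; for the Fokker-Planck equation, compare Daudin's treatment [5] of the costs $\max(\Psi,0)$ with $\Psi$ smooth. The Hopf-Cole transform appears in this problem already in [1] and [2]. Our contribution is the way these tools are combined. No result of [1], [2], [4] or [9] is used.

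In section 1 we study the kinetic energy, and in section 2 we solve Hamilton-Jacobi for a given potential. Theorem 1 is proved in section 3. Section 4 contains two observations which the proof does not need.

## § 1. The kinetic energy of a curve of measures

**Definitions.**

• We recall from [13] that $(\mathcal M_1,d_1)$ is compact, that $d_1$ induces the weak$*$ topology, and that
$$d_1(\nu,\nu')=\max\Big\{\int g\,d(\nu-\nu')\ :\ g\text{ is 1-Lipschitz}\Big\}. \tag{1.1}$$

• $\mathcal C_\mu$ is the convex set of continuous curves $\rho\colon[-m,0]\to\mathcal M_1$ with $\rho_{-m}=\mu$, endowed with the uniform distance. We write $\iint g\,d\rho$ for $\int_{-m}^0dt\int g(t,x)\,d\rho_t(x)$, and $\phi_t$ for $\phi(t,\cdot)$.

• $\mathcal T$ is the vector space of the functions $\phi\in C([-m,0]\times\mathbb T^p)$ which, for $t<0$, are of class $C^{1,2}$ with $\nabla\phi$ and $\partial_t\phi+\Delta\phi$ bounded.

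• For $\rho\in\mathcal C_\mu$ and $\phi\in\mathcal T$ we set
$$R(\rho,\phi)=\int\phi_{-m}\,d\mu-\int\phi_0\,d\rho_0+\iint(\partial_t\phi+\Delta\phi)\,d\rho,$$
$$Q(\rho,\phi)=R(\rho,\phi)-\frac12\iint|\nabla\phi|^2d\rho,\qquad E(\rho)=\sup_{\phi\in\mathcal T}Q(\rho,\phi)\in[0,+\infty].$$

• Let $Y$ be a bounded Borel field. A curve $\rho\in\mathcal C_\mu$ is a weak solution of (FP) if
$$R(\rho,\phi)=-\iint Y\cdot\nabla\phi\,d\rho\qquad\forall\phi\in\mathcal T. \tag{1.2}$$
This is the usual notion: the usual identity for $C^{1,2}$ functions on $[-m,-\epsilon]$ gives (1.2) as $\epsilon\to0$, by dominated convergence.

We shall use the following classical fact (see [3]). If $Y$ is admissible, (FP) has exactly one weak solution. It is the law of the diffusion
$$d\xi_t=Y(t,\xi_t)\,dt+\sqrt2\,dw_t, \tag{1.3}$$
where $w$ is a Brownian motion and $\xi_{-m}$ has law $\mu$ and is independent of $w$.

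**Lemma 1.1.** *1) $E$ is convex and lower semicontinuous on $\mathcal C_\mu$, and the sets $\{E\le C\}$ are compact.*

*2) If $\rho$ solves (FP) with a bounded Borel drift $Y$, then $E(\rho)\le\frac12\iint|Y|^2d\rho$.*

*3) Let $u\in\mathcal T$ and $\rho\in\mathcal C_\mu$. Then $\rho$ solves (FP) with drift $-\nabla u$ if and only if $E(\rho)=Q(\rho,u)$. In this case, $E(\rho)=\frac12\iint|\nabla u|^2d\rho$.*

**Proof.** Each $Q(\cdot,\phi)$ is affine, and it is continuous by dominated convergence. Hence $E$ is convex and lower semicontinuous. By Ascoli-Arzelà, point 1) follows if we show that
$$d_1(\rho_s,\rho_t)\le(E(\rho)+C_p)\sqrt{t-s}\qquad\text{for }-m<s<t<0, \tag{1.4}$$
where $C_p$ denotes constants depending only on $p$.

Set $r=\sqrt{t-s}$ and let $g$ be smooth with $|\nabla g|\le1$. In the inequality $Q(\rho,\phi)\le E(\rho)$ we take $\phi(\tau,x)=\chi(\tau)g(x)/r$, where $\chi$ is a mollification of the indicator of $[s,t]$. Letting $\chi$ tend to the indicator and multiplying by $r$, we get
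$$\int g\,d(\rho_s-\rho_t)\le rE(\rho)+r^2\|\Delta g\|_\infty+\frac r2 .$$
By mollification, every 1-Lipschitz function is within uniform distance $r$ of such a $g$ with $\|\Delta g\|_\infty\le C_p/r$. Now (1.1) gives (1.4).

For point 2), we complete the square in (1.2):
$$Q(\rho,\phi)=\frac12\iint|Y|^2d\rho-\frac12\iint|Y+\nabla\phi|^2d\rho. \tag{1.5}$$

For point 3), we note that, for $\psi\in\mathcal T$ and $\lambda\in\mathbb R$,
$$Q(\rho,u+\lambda\psi)=Q(\rho,u)+\lambda\Big[R(\rho,\psi)-\iint\nabla u\cdot\nabla\psi\,d\rho\Big]-\frac{\lambda^2}2\iint|\nabla\psi|^2d\rho .$$
Thus $u$ maximizes $Q(\rho,\cdot)$ if and only if the bracket vanishes for every $\psi$. This is (1.2) with $Y=-\nabla u$. The value of $E(\rho)$ then comes from (1.5) with $\phi=u$. ∎

## § 2. Hamilton-Jacobi with a Lipschitz final condition

The next lemma is standard; we include the proof for completeness.

**Lemma 2.1.** *Let $P\in C([-m,0],C^3(\mathbb T^p))$ and let $f$ be Lipschitz. Then there is $u\in\mathcal T$ such that $-\nabla u$ is admissible and*
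$$\partial_tu+\Delta u-\tfrac12|\nabla u|^2=P\quad\text{for }t<0,\qquad u_0=f. \tag{2.1}$$

**Proof.** Adding a constant $a$ to $P$ amounts to adding $at$ to $u$, so we may suppose that $P\ge0$. The Hopf-Cole transform $u_t=-2\log v_{-t}$ turns (2.1) into
$$\partial_sv=\Delta v+qv\quad\text{for }s\in(0,m],\qquad v_0=e^{-f/2},$$
where $q_s=\frac12P_{-s}\ge0$. In integral form, this reads
$$v_s=e^{s\Delta}v_0+\int_0^se^{(s-r)\Delta}(q_rv_r)\,dr. \tag{2.2}$$
Picard iteration gives a continuous solution of (2.2) as a series of nonnegative terms, the $j$-th being at most $\|v_0\|_\infty(m\|q\|_\infty)^j/j!$. In particular, $v\ge\min v_0>0$.

The heat semigroup does not increase Lipschitz constants, and
$$\|e^{s\Delta}g\|_{C^{k+1}}\le Cs^{-1/2}\|g\|_{C^k}\qquad\text{for }0<s\le m .$$
With $k=0$, these facts and (2.2) show that $\nabla v$ is bounded. If $v\in C((0,m],C^k)$ with $k\le3$, the same estimate, applied to (2.2) restarted at an arbitrary positive time, gives $v\in C((0,m],C^{k+1})$. Hence $v\in C((0,m],C^4)$, and we can differentiate (2.2) to get $\partial_sv=\Delta v+qv\in C((0,m],C^2)$.

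It follows that $u$ solves (2.1), and that $\nabla u$ is bounded and of class $C^1$ on $[-m,0)\times\mathbb T^p$. Thus $-\nabla u$ is admissible. By (2.1), $\partial_tu+\Delta u$ is bounded too, so $u\in\mathcal T$. ∎

## § 3. The minimal characteristics

**Definition.** For $\rho\in\mathcal C_\mu$ we set
$$F(\rho)=-\iint P^{\frac12\rho}\,d\rho,\qquad J(\rho)=E(\rho)+F(\rho)+U(\rho_0).$$

The last two terms of $J$ are bounded and continuous, and $E$ vanishes on the heat flow starting at $\mu$. By point 1) of lemma 1.1, $J$ has a finite minimum on $\mathcal C_\mu$.

To study the minimizers we need the minimax theorem, in the following form ([8], theorem 2). *Let $X$ be a nonempty compact convex subset of a normed space, and let $D$ be a nonempty convex subset of a vector space. Let $h\colon X\times D\to\mathbb R$ be continuous and concave in the first variable, and convex in the second. Then $\max_X\inf_Dh=\inf_D\max_Xh$.*

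**Proposition 3.1.** *Let $\rho$ minimize $J$ on $\mathcal C_\mu$. Then there are an $\ell$-Lipschitz function $f$ and a solution $u\in\mathcal T$ of (HJ) such that $-\nabla u$ is admissible and $\rho$ solves (FP) with drift $-\nabla u$.*

**Proof. Step 1.** We compare $\rho$ with the curves on a segment starting from it. Let $D$ be the convex set $\{\sigma\in\mathcal C_\mu:E(\sigma)<+\infty\}$. For $\sigma\in D$ and $\epsilon\in(0,1)$, set $\rho^\epsilon=(1-\epsilon)\rho+\epsilon\sigma$. The first formula below holds because $E$ is convex, the second because $W$ is even, and the third by (1.1).
$$E(\rho^\epsilon)-E(\rho)\le\epsilon\,[E(\sigma)-E(\rho)],$$
$$F(\rho^\epsilon)-F(\rho)=-\epsilon\iint P^\rho\,d(\sigma-\rho)+O(\epsilon^2),$$
$$U(\rho_0^\epsilon)-U(\rho_0)\le\ell\,d_1(\rho^\epsilon_0,\rho_0)=\epsilon\,\ell\,d_1(\sigma_0,\rho_0).$$
The left hand sides add up to $J(\rho^\epsilon)-J(\rho)\ge0$. Dividing by $\epsilon$ and letting $\epsilon\to0$, we get
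$$E(\sigma)-E(\rho)-\iint P^\rho\,d(\sigma-\rho)+\ell\,d_1(\sigma_0,\rho_0)\ge0\qquad\forall\sigma\in D. \tag{3.1}$$

**Step 2.** We find $f$. Let $X$ be the set of the $\ell$-Lipschitz functions on $\mathbb T^p$ which vanish at the origin; it is convex and compact in $C(\mathbb T^p)$. For $g\in X$ and $\sigma\in D$ we set
$$h(g,\sigma)=E(\sigma)-E(\rho)-\iint P^\rho\,d(\sigma-\rho)+\int g\,d(\sigma_0-\rho_0).$$
This function is continuous and affine in $g$, and convex in $\sigma$. By (1.1), formula (3.1) says that $\inf_D\max_Xh\ge0$. The minimax theorem gives $f\in X$ such that
$$h(f,\sigma)\ge0\qquad\forall\sigma\in D. \tag{3.2}$$

**Step 3.** Since $\rho$ is continuous, $P^\rho\in C([-m,0],C^3(\mathbb T^p))$. Let $u$ be given by lemma 2.1 for $P=P^\rho$ and this $f$; then $u$ solves (HJ) and $-\nabla u$ is admissible. By (2.1),
$$Q(\sigma,u)=\int u_{-m}\,d\mu-\int f\,d\sigma_0+\iint P^\rho\,d\sigma\qquad\forall\sigma\in\mathcal C_\mu. \tag{3.3}$$
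Therefore (3.2) can be written as
$$E(\rho)-Q(\rho,u)\le E(\sigma)-Q(\sigma,u)\qquad\forall\sigma\in D.$$
We take as $\sigma$ the solution of (FP) with drift $-\nabla u$. By point 3) of lemma 1.1, $\sigma\in D$ and the right hand side is zero. The left hand side is nonnegative by the definition of $E$, so $E(\rho)=Q(\rho,u)$. By point 3) of lemma 1.1 again, $\rho$ solves (FP) with drift $-\nabla u$. ∎

**End of the proof of theorem 1.** Let $\rho$ minimize $J$, and let $u$ be as in proposition 3.1. Let $Z$ be a bounded Borel field and let $\sigma$ solve (FP) with drift $Z$. The first inequality below is point 2) of lemma 1.1, and the equality comes from point 3) of the same lemma.
$$A(Z,\sigma)\ge J(\sigma)\ge J(\rho)=A(-\nabla u,\rho). \tag{3.4}$$
Thus the admissible field $Y=-\nabla u$ is minimal among all bounded Borel fields, and $(\Lambda^mU)(\mu)=\min J$.

The fields $Y^\epsilon(t,x)=Y(\min(t,-\epsilon),x)$ are Lipschitz on $[-m,0]\times\mathbb T^p$ and bounded by $\|Y\|_\infty$. Consider the solutions of (1.3) for $Y$ and for $Y^\epsilon$, with the same noise and initial datum. They coincide up to time $-\epsilon$, and afterwards they stay within distance $2\epsilon\|Y\|_\infty$. Hence the two actions differ by $O(\epsilon)$. This proves points 1) and 3).

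We prove point 2). The function $\Lambda^nU$ is bounded, so (1) defines $\Lambda^m(\Lambda^nU)$. Since $V$ is 1-periodic in time, we may compute it on the interval $[-m-n,-n]$. Let $S(Y,\rho)$ denote the integral term of the action on this interval.

Let $Y$ be admissible on $[-m-n,0)$, and let $\rho$ be its curve starting at $\mu$. The restrictions of $Y$ to $[-m-n,-n)$ and $[-n,0)$ are admissible, so
$$A(Y,\rho)\ge S(Y,\rho)+(\Lambda^nU)(\rho_{-n})\ge\Lambda^m(\Lambda^nU)(\mu).$$
Hence $\Lambda^{m+n}U\ge\Lambda^m(\Lambda^nU)$.

Conversely, let $Y$ be admissible on $[-m-n,-n)$, and let $\rho$ be its curve starting at $\mu$. We continue $(Y,\rho)$ on $[-n,0]$ with a pair which is minimal for $(\Lambda^nU)(\rho_{-n})$. The resulting field is bounded and Borel. The resulting curve solves (FP), as we see by adding the identities (1.2) for the two intervals. By (3.4) on $[-m-n,0]$,
$$(\Lambda^{m+n}U)(\mu)\le S(Y,\rho)+(\Lambda^nU)(\rho_{-n}).$$
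Taking the infimum over $Y$, we get the opposite inequality. ∎

## § 4. Two observations

**Observation 4.1.** *The minimum in (1) need not be attained by a field which is Lipschitz up to $t=0$.*

Let $V=W=0$ and $U(\nu)=\int f\,d\nu$, where $f(x)$ is the distance of $x$ from the origin of $\mathbb T^p$. This $U$ is Lipschitz and linear, so it satisfies the hypotheses of [2]. Let $u$ be given by lemma 2.1 with $P=0$. By (1.5) and (3.3), every admissible $Y$ satisfies
$$A(Y,\rho)=\int u_{-m}\,d\mu+\frac12\iint|Y+\nabla u|^2d\rho .$$
Thus the last term vanishes if $Y$ is minimal. By Girsanov's theorem, $\rho_t$ has a positive density for $t>-m$; by continuity, $Y=-\nabla u$ on $(-m,0)\times\mathbb T^p$. If $Y$ were Lipschitz up to $t=0$, the fields $\nabla u_t$ would be equi-Lipschitz. Then $f=\lim_{t\to0}u_t$ would be of class $C^1$, which it is not.

**Observation 4.2.** *The function $\Lambda^mU$ is Lipschitz, with constant at most $\ell'=\ell+m\|\nabla V\|_\infty+m\|\nabla W\|_\infty$.* In particular, points 1) and 3) of theorem 1 apply also to the outer operator in point 2).

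Let $(Y,\rho)$ be minimal for $\mu$, and let $\mu'\in\mathcal M_1$. Take an optimal coupling $(\xi_{-m},\xi'_{-m})$ of $\mu$ and $\mu'$, independent of $w$, and let $\xi$ solve (1.3). The law $\rho'_t$ of $\xi'_t=\xi_t+\xi'_{-m}-\xi_{-m}$ satisfies $d_1(\rho_t,\rho'_t)\le d_1(\mu,\mu')$. By Itô's formula, for all $\phi\in\mathcal T$,
$$Q(\rho',\phi)=\mathbb E\int_{-m}^0\Big[-Y(t,\xi_t)\cdot\nabla\phi(t,\xi'_t)-\tfrac12|\nabla\phi(t,\xi'_t)|^2\Big]dt\le\frac12\iint|Y|^2d\rho .$$
Hence
$$(\Lambda^mU)(\mu')\le J(\rho')\le A(Y,\rho)+\ell'\,d_1(\mu,\mu')=(\Lambda^mU)(\mu)+\ell'\,d_1(\mu,\mu'),$$
and we conclude by exchanging $\mu$ and $\mu'$.

## Bibliography

[1] U. Bessi, Viscous Aubry-Mather theory and the Vlasov equation, Discrete Contin. Dyn. Syst., **34**, 379-420, 2014; arXiv:1612.06283.

[2] U. Bessi, A time-step approximation scheme for a viscous version of the Vlasov equation, Adv. Math., **266**, 17-83, 2014; arXiv:1612.06281.

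[3] V. I. Bogachev, N. V. Krylov, M. Röckner, S. V. Shaposhnikov, Fokker-Planck-Kolmogorov equations, Amer. Math. Soc., Providence, R. I., 2015.

[4] A. Briani, P. Cardaliaguet, Stable solutions in potential mean field game systems, NoDEA, **25**, 2018; arXiv:1612.01877.

[5] S. Daudin, Optimal control of the Fokker-Planck equation under state constraints in the Wasserstein space, J. Math. Pures Appl., **175**, 2023; arXiv:2109.14978.

[6] S. Daudin, F. Delarue, J. Jackson, On the optimal rate for the convergence problem in mean field control, J. Funct. Anal., **287**, 2024; arXiv:2305.08423.

[7] D. A. Dawson, J. Gärtner, Large deviations from the McKean-Vlasov limit for weakly interacting diffusions, Stochastics, **20**, 247-308, 1987.

[8] K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. U.S.A., **39**, 42-47, 1953.

[9] J. Feng, T. Nguyen, Hamilton-Jacobi equations in space of measures associated with a system of conservation laws, J. Math. Pures Appl., **97**, 318-390, 2012.

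[10] D. Gomes, E. Valdinoci, Entropy penalization methods for Hamilton-Jacobi equations, Adv. Math., **215**, 94-152, 2007.

[11] J.-M. Lasry, P.-L. Lions, Mean field games, Jpn. J. Math., **2**, 229-260, 2007.

[12] L. Pfeiffer, Optimality conditions in variational form for non-linear constrained stochastic control problems, arXiv:1802.03965, 2018.

[13] C. Villani, Topics in optimal transportation, Amer. Math. Soc., Providence, R. I., 2003.
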